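\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand\R{{\mathbf{R}}}
\newcommand\C{{\mathbf{C}}}
\newcommand\K{{\mathcal{K}}}
\newcommand\F{{\mathcal{F}}}
\newcommand\eps{{\varepsilon}}
\newcommand\rad{{\operatorname{rad}}}
\newcommand\dist{{\operatorname{dist}}}
\newcommand\weak{\rightharpoonup}

\theoremstyle{plain}
  \newtheorem{theorem}[subsection]{Theorem}
  \newtheorem{proposition}[subsection]{Proposition}
  \newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
  \newtheorem{remark}[subsection]{Remark}
\theoremstyle{definition}
  \newtheorem{definition}[subsection]{Definition}

\begin{document}

\title[A short proof of the attractor theorem for NLS]{A short proof of Tao's
attractor theorem for high-dimensional non-linear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35Q55}

\begin{abstract}
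Tao proved that in dimensions $d \geq 5$, every forward-global $H^1$-bounded
solution of a mass-supercritical, energy-subcritical equation
$iu_t + \Delta u = F(u)$ is the sum of a free wave and a remainder which
approaches an attractor. The attractor is compact for radial solutions, and
compact up to boundedly many translations in general. We give a short proof of
both statements. Beyond the standard local theory, it uses only the dispersive
estimate, the Sobolev and Rellich theorems, and dominated convergence. It also
identifies the attractor as the set of global solutions which radiate in neither
time direction, and bounds the number of components linearly in the energy.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of the theorem of Tao \cite{tao} on the long-time
behaviour of bounded solutions to the non-linear Schr\"odinger (NLS) equation
\begin{equation}\label{nls}
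i u_t + \Delta u = F(u)
\end{equation}
on $\R^d$. We first describe the setting and state the theorem, and then compare
the two proofs.

\subsection{Assumptions on the equation}

The following hypotheses are in force throughout.

\begin{itemize}
\item (High dimension) $d \geq 5$.
\item (Hamiltonian structure) $F(z) = V'(|z|^2) z$, where
$V: [0,+\infty) \to \R$ is $C^1$ and $V(0)=0$.
\item (Power-type growth) $F$ is $C^1$ as a map of the real plane $\C$, with
$|F(z)| \leq C_0 |z|^p$ and $|F'(z)| \leq C_0 |z|^{p-1}$.
\item (Intercriticality) $1 + \frac{4}{d} < p < 1 + \frac{4}{d-2}$.
\end{itemize}

These are the hypotheses of \cite{tao}, less a H\"older condition on $F'$ which we
shall not need.

\subsection{Assumptions on the solution}

Let $H := H^1(\R^d)$, with $\|f\|_H^2 = \|f\|_{L^2}^2 + \|\nabla f\|_{L^2}^2$.

\begin{definition}[Solutions]
A \emph{solution} on an interval $I$ is a bounded continuous map $u: I \to H$
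obeying Duhamel's formula
\begin{equation}\label{duhamel}
e^{-it_1\Delta} u(t_1) = e^{-it_0\Delta} u(t_0)
 - i \int_{t_0}^{t_1} e^{-it\Delta} F(u(t))\, dt \qquad (t_0,t_1 \in I).
\end{equation}
Its \emph{energy} is $\sup_{t \in I} \|u(t)\|_H^2$. It is \emph{forward-global} if
$I \supset [0,+\infty)$, and \emph{global} if $I=\R$. We write $S(t)$ for the
partially defined flow map $u(0) \mapsto u(t)$.
\end{definition}

The only result about \eqref{nls} that we quote is the following part of the
classical $H^1$ local theory.

\begin{theorem}[Local theory]\label{local}
A bounded, weakly continuous map $u: I \to H$ obeying \eqref{duhamel} is a
solution. A solution is determined by its value at any one time, and conserves
$\int |u|^2\, dx$ and $\int |\nabla u|^2 + V(|u|^2)\, dx$. Each $S(t)$ is
continuous on its domain.
\end{theorem}

\begin{proof}
See \cite{kato} or \cite[Chapter 4]{caz}. For the first sentence, recall that
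uniqueness holds in the class $L^\infty_t H^1_x$, so near each time $u$ agrees with
the continuous solution given by local existence.
\end{proof}

\subsection{Main results}

Let $\tau_h f(x) := f(x-h)$ and $G := \{\tau_h : h \in \R^d\}$. For $K \subset H$,
let $GK$ be the set of translates of elements of $K$, and let $JK$ be the set of
sums of $J$ elements of $K$. As in \cite{tao}, a set is \emph{$G$-precompact with
$J$ components} if it lies in $J(GK)$ for some compact $K \subset H$. A set is
\emph{NLS-invariant} if every $S(t)$, $t \in \R$, is defined on it and maps it
homeomorphically onto itself. Sequences $x_{1,n},\ldots,x_{J,n}$ in $\R^d$ are
\emph{separated} if $|x_{j,n}-x_{j',n}| \to \infty$ whenever $j \neq j'$.

\begin{theorem}[Attractor, radial case \cite{tao}]\label{main-rad}
For each $E>0$ there is a compact NLS-invariant set $\K_{E,\rad} \subset H$ with the
following property. If $u$ is a radial forward-global solution of energy at most
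$E$, then there is exactly one $u_+ \in H$ for which
$$ \lim_{t \to +\infty} \dist_H( u(t) - e^{it\Delta} u_+, \K_{E,\rad} ) = 0. $$
\end{theorem}

\begin{theorem}[Attractor, general case \cite{tao}]\label{main}
For each $E>0$ there are an integer $J \geq 1$ and a closed, NLS-invariant,
$G$-invariant set $\K_E \subset H$, which is $G$-precompact with $J$ components,
with the following property. If $u$ is a forward-global solution of energy at most
$E$, then there is exactly one $u_+ \in H$ for which
\begin{equation}\label{attract}
\lim_{t \to +\infty} \dist_H( u(t) - e^{it\Delta} u_+, J\K_E ) = 0.
\end{equation}
Moreover, every sequence $t_n \to +\infty$ has a subsequence along which
\begin{equation}\label{resolve}
u(t_n) = e^{it_n\Delta} u_+ + \sum_{j=1}^J \tau_{x_{j,n}} w_j + o_H(1),
\end{equation}
where $w_j \in \K_E$, the $x_{j,n}$ are separated, and $o_H(1)$ tends to zero in $H$.
\end{theorem}

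We shall prove these theorems with an explicit attractor.

\begin{definition}[Non-radiating solutions]\label{kdef}
A global solution $U$ is \emph{non-radiating} if $e^{-it\Delta} U(t)$ tends weakly
to zero in $H$ both as $t \to +\infty$ and as $t \to -\infty$. We let $\K_E$ be the
set of initial values $U(0)$ of non-radiating solutions of energy at most $E$, and
$\K_{E,\rad}$ the set of radial elements of $\K_E$.
\end{definition}

Translations in space and time preserve the class of non-radiating solutions, and
by uniqueness the flow preserves radial symmetry. So by Theorem \ref{local} both
sets are NLS-invariant, and $\K_E$ is $G$-invariant. Both contain $0$.

\begin{remark}
The proof gives $J \leq \max(1,CE)$ with $C = C(d,p,C_0)$. Such a linear bound is
predicted in \cite{tao}, but not proved there. On the other hand, our argument is
qualitative. It does not give the explicit rates of localisation which the method
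of \cite{tao} supplies in addition to the two theorems.
\end{remark}

\subsection{Earlier work, and the method of proof}

The theorems are a weak form of the soliton resolution conjecture, and were
preceded by a partial result for the radial cubic equation on $\R^3$ \cite{tao3d}.
Roy \cite{roy} obtained an analogue for fourth-order equations. For radial solutions
with spatially decaying interactions, Soffer and Wu \cite{sw} used
incoming/outgoing decompositions to obtain a resolution in $L^2$ with weighted
bounds on the localised part. Recently Jia \cite{jia}, taking Theorem \ref{main} as
an input, showed for the focusing $\dot H^{1/2}$-critical equation that the
remainder has finitely many asymptotic velocities, and bounded their number by a
quantity which is $O(E)$. We know of no earlier proof of Theorem \ref{main} other
than the original one.

That proof localises $u(t) - e^{it\Delta}u_+$ in stages. Localisation in frequency
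rests on bilinear Strichartz estimates and a paradifferential smoothing estimate.
Localisation in space rests on perturbation theory, approximate finite speed of
propagation and stationary phase. A mass increment argument then bounds the number
of concentration points, and the profiles are extracted at the end.

We extract the profiles first, as weak limits, and need none of the three stages.
The weak limits are non-radiating solutions. Non-zero solutions of this kind cannot
be small, so the extraction stops after $O(E)$ steps. It remains to show that the
error vanishes in $H$. For this we use the central idea of \cite{tao}, the
\emph{double Duhamel trick} (see also \cite{ckstt}, \cite{kv}), in which a Duhamel
integral over the future is paired with one over the past. We apply it to the error
itself, and we observe that the dispersive estimate alone makes the double integral
converge absolutely at the level of $H^1$, at short times as well as long ones. The
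reason is that the two times lie on opposite sides of the origin, so that a
singularity $|t-s|^{-2+2\delta}$ is integrable. Dominated convergence can then
replace the quantitative localisation estimates.

Several other ingredients are borrowed. The construction of $u_+$ and the partition
of unity in Section \ref{general-sec} are from \cite{tao}. The extraction of
translation profiles goes back to Lions \cite{lions}; see also \cite{gerard}.
Studying a solution through the special solutions that arise as its weak limits is
a strategy familiar from Martel--Merle \cite{mm} and Duyckaerts--Kenig--Merle
\cite{dkm}. Lemma \ref{compact} is a qualitative form of the local smoothing effect
\cite{cs}. We prove everything that we need from these sources.

\subsection{Organisation of the paper}

Section \ref{notation-sec} fixes notation and exponents. Section \ref{dd-sec}
contains the double Duhamel inequality, and Section \ref{profile-sec} uses it to
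prove the profile decomposition. Theorems \ref{main-rad} and \ref{main} are deduced
in Sections \ref{radial-sec} and \ref{general-sec}.

\section{Notation}\label{notation-sec}

Constants implicit in $\lesssim$ and $O(\cdot)$ depend only on $d,p,C_0$ and on any
subscripts. We write $\weak$ for weak convergence, $B(x,R)$ for a ball,
$\langle x \rangle := (1+|x|^2)^{1/2}$, and
$\langle f,g \rangle := \int f \overline{g}\, dx$. Let $\partial_0$ be the identity
and $\partial_1,\ldots,\partial_d$ the spatial derivatives, so that
$\langle f,g \rangle_H = \sum_{k=0}^d \langle \partial_k f, \partial_k g \rangle$.
For $u \in H$ the chain rule gives
\begin{equation}\label{chain}
\partial_k F(u) = A_k(u) \partial_k u \qquad (0 \leq k \leq d),
\end{equation}
where $A_0(z) := V'(|z|^2)$ and $A_k := F'$ for $k \geq 1$. Each $A_k(z)$ is a
real-linear map of $\C$, depending continuously on $z$, with
$|A_k(z)| \leq C_0 |z|^{p-1}$.

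\subsection{Special exponents}

Our hypotheses on $d$ and $p$ say precisely that $\frac d2 > 2$ and
$2 < (p-1)\frac d2 < \frac{2d}{d-2}$. We can therefore fix $0<\delta<1$ so small
that the exponents $m_\pm := d/(2 \pm 2\delta)$ obey
\begin{equation}\label{exponents}
m_\pm > 2, \qquad 2 < (p-1) m_\pm < \frac{2d}{d-2}.
\end{equation}
Define $1 < r_\pm < 2$ by $\frac{1}{r_\pm} = \frac12 + \frac{1}{m_\pm}$, and put
$$ Y := L^{r_+}(\R^d) \cap L^{r_-}(\R^d), \qquad
   Z := L^{m_+}(\R^d) \cap L^{m_-}(\R^d), $$
each with the sum of the two norms. The H\"older and Sobolev inequalities give
\begin{equation}\label{holder}
\|ah\|_Y \leq \|a\|_Z \|h\|_{L^2}, \quad
\|A_k(u)\|_Z \lesssim \|u\|_H^{p-1}, \quad
\|\partial_k F(u)\|_Y \lesssim \|u\|_H^p.
\end{equation}

\subsection{Dispersive estimates}

The operator $e^{it\Delta}$ is unitary on $L^2$ and has a kernel of constant modulus
$(4\pi|t|)^{-d/2}$. By interpolation it maps $L^r$ to $L^{r'}$ with norm
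$O(|t|^{-d(\frac1r - \frac12)})$ for $1 \leq r \leq 2$. Taking $r=r_-$ for
$|t| \leq 1$ and $r=r_+$ for $|t| > 1$, we obtain
\begin{equation}\label{disp}
|\langle e^{it\Delta} f, g \rangle| \lesssim \omega(t)^2 \|f\|_Y \|g\|_Y,
\qquad \omega(t) := \min( |t|^{-1+\delta}, |t|^{-1-\delta} ).
\end{equation}
Note that $\omega$ is integrable on $\R$ and decreasing in $|t|$. If $\phi$ is a
Schwartz function, then $e^{it\Delta}\phi$ is bounded in every $L^q$ for
$|t| \leq 1$, and so
\begin{equation}\label{test}
|\langle f, e^{it\Delta} \phi \rangle| \lesssim_\phi \langle t \rangle^{-2} \|f\|_Y.
\end{equation}
Finally, if $|t_n| \to \infty$ and the $f_n$ lie in a fixed $G$-precompact set, then
\begin{equation}\label{decay}
e^{it_n\Delta} f_n \weak 0 \hbox{ in } H.
\end{equation}
Indeed, this follows from \eqref{test} when the $f_n$ are translates of finitely
many Schwartz functions, and then in general by approximation and linearity.

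\section{The double Duhamel inequality}\label{dd-sec}

For $f \in L^\infty(\R;Y)$ and $T \in \R$ define
$$ D_T f := i \int_0^T e^{-it\Delta} f(t)\, dt, $$
the integral being taken in $H^{-d}(\R^d) \supset Y$. Let $\F$ be the vector space
of those $f$ with $\sup_{T \in \R} \|D_T f\|_{L^2} < \infty$. For $f \in \F$,
\eqref{test} shows that $D_T f$ has weak limits $D_\pm f$ in $L^2$ as
$T \to \pm\infty$, and that
\begin{equation}\label{dpm}
\langle D_\pm f, \phi \rangle
 = i \int_0^{\pm\infty} \langle f(t), e^{it\Delta} \phi \rangle\, dt
\end{equation}
for Schwartz $\phi$. The operators $D_\pm$ commute with spatial translations, and
$\partial_k D_\pm f = D_\pm \partial_k f$ when $f, \partial_k f \in \F$.

If $u$ is a solution on a closed interval $I \ni 0$, extended by zero outside $I$,
then \eqref{duhamel} reads
\begin{equation}\label{dt}
D_T F(u) = u(0) - e^{-iT\Delta} u(T) \qquad (T \in I).
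\end{equation}
Together with \eqref{holder}, this shows that $\partial_k F(u) \in \F$ for
$0 \leq k \leq d$. It also shows that a global solution $U$ is non-radiating if and
only if
\begin{equation}\label{nonrad}
U(0) = D_+ F(U) = D_- F(U).
\end{equation}

\begin{lemma}[Radiation state]\label{radiation}
If $u$ is a forward-global solution, then $e^{-it\Delta} u(t)$ has a weak limit
$u_+$ in $H$ as $t \to +\infty$. If $\tilde u \in H$ and the distance from
$u(t) - e^{it\Delta} \tilde u$ to some $G$-precompact set tends to zero, then
$\tilde u = u_+$.
\end{lemma}

\begin{proof}
By \eqref{dt} and the boundedness of $u$ in $H$, the limit exists and equals
$u(0) - D_+F(u)$. For the second claim, \eqref{decay} gives
$e^{-it\Delta} u(t) - \tilde u \weak 0$.
\end{proof}

The next estimate is the basis of the proof.

\begin{proposition}[Double Duhamel inequality]\label{dd}
For every $f \in \F$,
$$ |\langle D_+ f, D_- f \rangle|
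 \lesssim \Big( \int_\R \omega(t) \|f(t)\|_Y\, dt \Big)^2. $$
\end{proposition}

\begin{proof}
If $s<0<t$ then $|s-t| \geq \max(|s|,|t|)$, so
$\omega(s-t)^2 \leq \omega(s)\omega(t)$. Hence for $T'<0<T$, \eqref{disp} gives
\begin{align*}
|\langle D_T f, D_{T'} f \rangle|
&\leq \int_0^T \int_{T'}^0 |\langle e^{i(s-t)\Delta} f(t), f(s) \rangle|\, ds\, dt \\
&\lesssim \Big( \int_\R \omega(t) \|f(t)\|_Y\, dt \Big)^2,
\end{align*}
at least when $f$ also lies in $L^\infty_t L^2_x$. To obtain the resulting bound for
general $f \in \F$, convolve $f$ in space with a standard mollifier. The mollified
function lies in $L^\infty_t L^2_x$, its $Y$ norms are no larger, and its integrals
$D_T$, $D_{T'}$ converge in $L^2$ to those of $f$. Now take weak limits, first as
$T' \to -\infty$ and then as $T \to +\infty$.
\end{proof}

\begin{lemma}[Energy gap]\label{gap}
There is $\eps_0 = \eps_0(d,p,C_0) > 0$ such that $\|w\|_H \geq \eps_0$ for all
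$E>0$ and all non-zero $w \in \K_E$.
\end{lemma}

\begin{proof}
Let $U(t) := S(t)w$, and suppose that $a := \|w\|_H > 0$ is small. The quantity
$$ \|U(t)\|_H^2 + \int V(|U(t)|^2)\, dx = \|U(t)\|_H^2 + O(\|U(t)\|_H^{p+1}) $$
is conserved, so $\|U(t)\|_H$ never equals $2a$. By continuity it stays below $2a$.
Then \eqref{nonrad}, Proposition \ref{dd} and \eqref{holder} give
$$ a^2 = \sum_{k=0}^d \langle D_+ \partial_k F(U), D_- \partial_k F(U) \rangle
 \lesssim a^{2p}, $$
which is impossible for small $a$.
\end{proof}

We need one further linear fact, to handle gradients which converge only weakly.

\begin{lemma}[Local compactness]\label{compact}
Let $g_n$ be measurable functions supported in $\{ |t|, |x| \leq R \}$, with
$\sup_{n,t} \|g_n(t)\|_{L^2} < \infty$ and $g_n(t) \weak 0$ in $L^2$ for each $t$.
Then $g_n \in \F$ and $\|D_\pm g_n\|_{L^2} \to 0$.
\end{lemma}

\begin{proof}
The first claim follows from the H\"older and Minkowski inequalities. With
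$B := B(0,R)$ we have
$$ \|D_\pm g_n\|_{L^2}^2 \leq \int_{-R}^R \int_{-R}^R
 |\langle 1_B e^{i(s-t)\Delta} 1_B g_n(t), g_n(s) \rangle|\, ds\, dt. $$
For $s \neq t$ the operator $1_B e^{i(s-t)\Delta} 1_B$ has a bounded, compactly
supported kernel, so it is compact on $L^2$ and the integrand tends to zero. The
integrand is also uniformly bounded, and the claim follows.
\end{proof}

\section{The profile decomposition}\label{profile-sec}

Fix $E>0$, and set
$$ J := \max( 1, \lfloor E/\eps_0^2 \rfloor ). $$
We treat two kinds of sequence $u_n: \R \to H$ together. The first will show that
$\K_E$ attracts, and the second that it is $G$-precompact.

\begin{itemize}
\item[(A)] We are given a forward-global solution $u$ of energy at most $E$ and
positive times $t_n \to +\infty$. We put $u_n(t) := u(t_n+t)$ for $t \geq -t_n$ and
$u_n(t) := 0$ otherwise, and
$$ \ell_n^+ := e^{it_n\Delta} u_+, \qquad \ell_n^- := e^{it_n\Delta} u(0). $$
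\item[(B)] The $u_n$ are non-radiating solutions of energy at most $E$, and
$\ell_n^\pm := 0$.
\end{itemize}
In both cases \eqref{dt} gives
\begin{equation}\label{two}
u_n(0) = \ell_n^\pm + D_\pm F(u_n).
\end{equation}

\begin{theorem}[Profile decomposition]\label{profile}
Let $u_n$ be of type (A) or (B). After passing to a subsequence, there are
$0 \leq M \leq J$, non-zero $w_1,\ldots,w_M \in \K_E$, and separated sequences
$x_{1,n},\ldots,x_{M,n}$ such that $\tau_{-x_{j,n}} u_n(0) \weak w_j$ and
$$ u_n(0) = \ell_n^+ + \sum_{j=1}^M \tau_{x_{j,n}} w_j + o_H(1). $$
\end{theorem}

The proof occupies the rest of this section.

\subsection{First step: weak limits do not radiate}

\begin{lemma}\label{limit}
Let $x_n \in \R^d$. Along a subsequence, $\tau_{-x_n} u_n(t) \weak U(t)$ in $H$ for
every $t \in \R$, where $U$ is a non-radiating solution of energy at most $E$.
\end{lemma}

\begin{proof}
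Write $\tilde u_n := \tau_{-x_n} u_n$, and let $\phi$ be Schwartz. By the equation
and \eqref{holder}, the functions $\langle \tilde u_n(t), \phi \rangle$ are uniformly
Lipschitz on any compact time interval once $n$ is large. Apply the Arzel\`a--Ascoli
theorem and a diagonal argument to a countable dense set of $\phi$. This gives a
subsequence with $\tilde u_n(t) \weak U(t)$ in $H$ for all $t$, where $U$ is weakly
continuous and $\|U(t)\|_H^2 \leq E$.

By Rellich's theorem $\tilde u_n(t) \to U(t)$ in $L^p_{\mathrm{loc}}$. So
$F(\tilde u_n(t)) \to F(U(t))$ in $L^1_{\mathrm{loc}}$, and hence, by \eqref{holder},
weakly in $L^{r_+}$. By \eqref{test} and dominated convergence,
$$ \int_0^T \langle F(\tilde u_n(t)), e^{it\Delta} \phi \rangle\, dt \to
   \int_0^T \langle F(U(t)), e^{it\Delta} \phi \rangle\, dt
   \qquad (-\infty \leq T \leq +\infty). $$
Taking $T$ finite, we see that $U$ obeys \eqref{dt}, and so is a global solution by
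Theorem \ref{local}. Now take $T = \pm\infty$. Since
$\tau_{-x_n} \ell_n^\pm \weak 0$ by \eqref{decay}, the identities \eqref{two} and
\eqref{dpm} yield \eqref{nonrad}.
\end{proof}

\subsection{Second step: extracting the profiles}

A \emph{configuration of size $M$} consists of a subsequence, separated sequences
$x_{1,n},\ldots,x_{M,n}$, and non-zero non-radiating solutions $U_1,\ldots,U_M$ of
energy at most $E$, such that
$$ \tau_{-x_{j,n}} u_n(t) \weak U_j(t) \hbox{ in } H
 \qquad (t \in \R,\ 1 \leq j \leq M). $$
We allow $M=0$. For fixed $R$ the balls $B(x_{j,n},R)$ are eventually disjoint, so
weak lower semicontinuity gives $\sum_j \|U_j(0)\|_{H^1(B(0,R))}^2 \leq E$. Each
$U_j(0)$ is non-zero by uniqueness. Letting $R \to \infty$ and using Lemma
\ref{gap}, we find that $M \leq J$.

Fix a configuration of the largest possible size, pass to its subsequence, and write
$$ w_j := U_j(0), \qquad U_{j,n} := \tau_{x_{j,n}} U_j, \qquad
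 \rho_n := u_n - \sum_{j=1}^M U_{j,n}. $$

\begin{lemma}[Decoupling]\label{decouple}
For each $t \in \R$ we have $\rho_n(t) \to 0$ in $L^q$ for $2<q<\frac{2d}{d-2}$, and
\begin{equation}\label{coeff}
\Big\| A_k(u_n(t)) - \sum_{j=1}^M A_k(U_{j,n}(t)) \Big\|_Z \to 0
 \qquad (0 \leq k \leq d).
\end{equation}
\end{lemma}

\begin{proof}
Summing the Sobolev inequality over a tiling of $\R^d$ by unit cubes $Q$ gives
$$ \|f\|_{L^q}^q \lesssim_q \|f\|_H^2 \sup_Q \|f\|_{L^q(Q)}^{q-2}. $$
If the first claim fails, then by this and Rellich's theorem there are $y_n$ such
that $\tau_{-y_n} \rho_n(t) \weak \phi \neq 0$ along a subsequence. For each $j$ we
have $\tau_{-x_{j,n}} \rho_n(t) \weak 0$ by separation, so $y_n - x_{j,n}$ can have no
convergent subsequence. Thus $|y_n - x_{j,n}| \to \infty$ for all $j$, and
consequently $\tau_{-y_n} u_n(t) \weak \phi$. Lemma \ref{limit}, applied to $y_n$,
now produces a configuration of size $M+1$, a contradiction.

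For \eqref{coeff}, let $m$ be either of $m_\pm$ and put $q := (p-1)m$, which is in the
above range by \eqref{exponents}. By the continuity and growth of $A_k$, the map
$f \mapsto A_k(f)$ is continuous from $L^q$ to $L^m$. Fix $R$ and $j$. In
$L^q(B(0,R))$ we have $\tau_{-x_{j,n}} u_n(t) \to U_j(t)$ by Rellich's theorem, and
$\tau_{-x_{j,n}} U_{j',n}(t) \to 0$ for $j' \neq j$. So the function in \eqref{coeff}
tends to zero in $L^m(B(x_{j,n},R))$. Outside these $M$ balls its $L^m$ norm is
$$ \lesssim_M \|\rho_n(t)\|_{L^q}^{p-1}
 + \sum_{j=1}^M \|U_j(t)\|_{L^q(|x| \geq R)}^{p-1}. $$
Let $n \to \infty$ and then $R \to \infty$.
\end{proof}

\subsection{Third step: the error vanishes in $H$}

Put
$$ f_n := F(u_n) - \sum_{j=1}^M F(U_{j,n}), \qquad
   v_n^\pm := \rho_n(0) - \ell_n^\pm. $$
Our task is to show that $v_n^+ \to 0$ in $H$. The $v_n^\pm$ are bounded in $H$, and
$v_n^\pm = D_\pm f_n$ by \eqref{two} and \eqref{nonrad}. We first prove that
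\begin{equation}\label{cross}
\langle v_n^+, v_n^- \rangle_H \to 0.
\end{equation}

Fix $0 \leq k \leq d$, and abbreviate $\partial := \partial_k$, $A := A_k$. By
\eqref{chain},
\begin{equation}\label{split}
\partial f_n = \Big( A(u_n) - \sum_{j=1}^M A(U_{j,n}) \Big) \partial u_n
 + \sum_{j=1}^M A(U_{j,n})\, \partial (u_n - U_{j,n}).
\end{equation}
Given $R>0$, let $\Omega_j := \{ (t,x) : |t|, |x|, |U_j(t,x)| \leq R \}$, and truncate
the last sum to
$$ g_n := \sum_{j=1}^M \tau_{x_{j,n}}
 \big[ 1_{\Omega_j} A(U_j)\, \partial ( \tau_{-x_{j,n}} u_n - U_j ) \big]. $$
The coefficient $1_{\Omega_j} A(U_j)$ is bounded, compactly supported and independent
of $n$. So Lemma \ref{compact} applies to each bracket, and shows that $g_n \in \F$
and $D_\pm g_n \to 0$ in $L^2$. Therefore $h_n := \partial f_n - g_n$ lies in $\F$,
and
\begin{equation}\label{reduce}
\langle \partial v_n^+, \partial v_n^- \rangle
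 = \langle D_+ h_n, D_- h_n \rangle + o(1).
\end{equation}
By \eqref{split} and \eqref{holder}, at each time we have
$$ \|h_n\|_Y \lesssim_E \Big\| A(u_n) - \sum_{j=1}^M A(U_{j,n}) \Big\|_Z
 + \sum_{j=1}^M \| (1-1_{\Omega_j}) A(U_j) \|_Z. $$
The right-hand side is bounded uniformly in $t$, $n$ and $R$. For each $t$, the first
term tends to zero as $n \to \infty$ by \eqref{coeff}, while the second is independent
of $n$ and tends to zero as $R \to \infty$. Since $\omega$ is integrable, dominated
convergence gives
$$ \lim_{R \to \infty} \limsup_{n \to \infty}
 \int_\R \omega(t) \|h_n(t)\|_Y\, dt = 0. $$
The left-hand side of \eqref{reduce} does not depend on $R$, so by Proposition
\ref{dd} it tends to zero. Summing in $k$ gives \eqref{cross}.

In case (B) we have $v_n^+ = v_n^-$, and we are done. In case (A) we have
$v_n^+ - v_n^- = e^{it_n\Delta}(u(0)-u_+)$, and so
$$ \|v_n^+\|_H^2 = \langle v_n^+, v_n^- \rangle_H
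 + \langle e^{-it_n\Delta} v_n^+, u(0) - u_+ \rangle_H. $$
The last term also tends to zero, because
$$ e^{-it_n\Delta} v_n^+ = \big( e^{-it_n\Delta} u(t_n) - u_+ \big)
 - \sum_{j=1}^M e^{-it_n\Delta} \tau_{x_{j,n}} w_j \weak 0 $$
by Lemma \ref{radiation} and \eqref{decay}. This proves Theorem \ref{profile}. \qed

\section{The radial case}\label{radial-sec}

\begin{proof}[Proof of Theorem \ref{main-rad}]
Apply Theorem \ref{profile} to a sequence of radial $u_n$. The $\ell_n^+$ are then
radial too, since in case (A) $u_+$ is a weak limit of radial functions. For each $j$
there are $R,c>0$ such that $\|u_n(0)\|_{L^2(B(x_{j,n},R))} \geq c$ for large $n$. If
$x_{j,n}$ were unbounded, these balls would have arbitrarily many disjoint rotated
copies, contradicting the bound on $\|u_n(0)\|_{L^2}$. So each $x_{j,n}$ is bounded,
and separation forces $M \leq 1$. Along a further subsequence, $u_n(0) - \ell_n^+$
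therefore converges in $H$, either to $0$ or to a translate of $w_1$. The limit is
radial, so it lies in $\K_{E,\rad}$.

In case (B) this says that $\K_{E,\rad}$ is compact. In case (A) it says that every
sequence $t_n \to +\infty$ has a subsequence along which
$u(t_n) - e^{it_n\Delta} u_+$ converges to a point of $\K_{E,\rad}$, which gives the
required limit. Uniqueness of $u_+$ is contained in Lemma \ref{radiation}.
\end{proof}

\section{The general case}\label{general-sec}

It remains to convert the sequential information of Theorem \ref{profile} into a
single compact set.

\begin{proposition}[Precompactness of the attractor]\label{precompact}
The set $\K_E$ is $G$-precompact with $J$ components.
\end{proposition}

\begin{proof}
There is a radius $R_0$ such that every $w \in \K_E$ admits points $y_1,\ldots,y_J$
with
\begin{equation}\label{centres}
\|w\|_{H^1(\R^d \setminus \bigcup_l B(y_l,R_0))} \leq \eps_0/2.
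\end{equation}
Otherwise we could choose $w^{(n)} \in \K_E$ admitting no such points for the radius
$n$. But along a subsequence the points $x_{j,n}$ from case (B) of Theorem
\ref{profile}, together with $J-M$ arbitrary points, would serve for large $n$.

Given $w$ and $y_1,\ldots,y_J$ obeying \eqref{centres}, write $w = \sum_l \psi_l w$,
where
$$ \psi_l(x) := \frac{\langle x-y_l \rangle^{-1}}
 {\sum_{l'=1}^J \langle x-y_{l'} \rangle^{-1}}. $$
These functions are bounded in $C^2(\R^d)$, uniformly in the $y_l$. Let $K$ be the set
of all the products $\psi_1 w$ that arise in this way with $y_1 = 0$. Translating and
relabelling, we see that in general $\psi_l w \in \tau_{y_l} K$. Thus
$\K_E \subset J(GK)$, and it suffices to show that $K$ is precompact.

Let $\psi^{(n)} w^{(n)}$ be a sequence in $K$, with associated points
$y_{1,n} = 0, y_{2,n}, \ldots, y_{J,n}$. By Theorem \ref{profile}, along a subsequence
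$w^{(n)} = \sum_{j=1}^M \tau_{x_{j,n}} w_j + o_H(1)$. By the Arzel\`a--Ascoli theorem
we may also assume that each $\tau_{-x_{j,n}} \psi^{(n)}$ converges in
$C^1_{\mathrm{loc}}$ to some $\chi_j$. Dominated convergence then gives
\begin{equation}\label{pieces}
\psi^{(n)} w^{(n)} = \sum_{j=1}^M \tau_{x_{j,n}} (\chi_j w_j) + o_H(1).
\end{equation}
We may assume finally that each $x_{j,n}$ either converges or tends to infinity. The
terms of the first kind converge in $H$.

Suppose that $|x_{j,n}| \to \infty$. The distance $\min_l |x_{j,n} - y_{l,n}|$ is
bounded in $n$. Indeed, if it were not, then \eqref{centres} and
$\tau_{-x_{j,n}} w^{(n)} \weak w_j$ would give $\|w_j\|_H \leq \eps_0/2$, contrary to
Lemma \ref{gap}. Hence for each $x$,
$$ \psi^{(n)}(x + x_{j,n}) \leq
 \frac{\min_l \langle x + x_{j,n} - y_{l,n} \rangle}{\langle x + x_{j,n} \rangle}
 \to 0, $$
so that $\chi_j = 0$. Thus \eqref{pieces} converges in $H$, as required.
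\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The invariance properties of $\K_E$ were noted after Definition \ref{kdef}. It is
closed by case (B) of Lemma \ref{limit} with $x_n = 0$, and it is $G$-precompact with
$J$ components by Proposition \ref{precompact}. Case (A) of Theorem \ref{profile}
gives \eqref{resolve}, once we add $J-M$ zero profiles with centres chosen to preserve
separation. The sum in \eqref{resolve} lies in $J\K_E$ and the sequence $t_n$ is
arbitrary, so \eqref{attract} follows. Finally, $J\K_E$ is $G$-precompact with $J^2$
components, so $u_+$ is unique by Lemma \ref{radiation}.
\end{proof}

\begin{remark}
By \eqref{decay}, a global solution with $G$-precompact orbit is non-radiating.
Proposition \ref{precompact} gives the converse. So $\K_E$ is exactly the union of the
$G$-precompact global orbits of energy at most $E$.
\end{remark}

\end{document}
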